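\documentclass[a4paper]{amsproc}
\usepackage{amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Helly-type Theorems for Hollow Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a set of $n$ unit vectors that positively span $\R^d$, and let $v(H)$ be the largest number of vertices of a polytope cut out by half-spaces with outer normals in $H$.
We prove that the Helly number of the boundaries of these polytopes is exactly $v(H)$, except for the normals of a simplex or a parallelogram, where it is $v(H)+1$.
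Swanepoel's values for hollow axis-aligned boxes are the case $H=\{\pm e_1,\dots,\pm e_d\}$.
For arbitrary unions of faces, the Helly number and the colourful Helly number both equal $\max\{v(H),n+1\}$.
We also determine the extremal collections for $d\geq3$ and $n\geq d+3$.
If the normals are not prescribed, the Helly number of the boundaries of $d$-polytopes with at most $n$ facets has order $n^{d-1}$ for fixed $d$, and equals $\frac34n^2+O(n)$ for $d=3$.
\end{abstract}

\maketitle

\section{General Notation and Definitions}
We write $\#X$, $\interior X$, $\bd X$ and $\cone X$ for the cardinality, interior, boundary and positive hull of $X$.
As in \cite{Sw99}, $\Pi(\bS)$ means that the members of the collection $\bS$ have a common point, and $\Pi(\bS,k)$ that every $k$ or fewer of them do.
The {\em Helly number} of a class of sets is the least $k$ such that $\Pi(\bS,k)\Rightarrow\Pi(\bS)$ for all collections $\bS$ from the class.
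A finite collection is {\em minimal} if it has no common point, while each proper subcollection has one.
All our sets are compact, so the Helly number is the largest size of a minimal collection.

Polytopes are convex, and a polytope counts as one of its own faces.
A {\em hollow polytope} in $\R^d$ is the boundary of a $d$-dimensional polytope.
Throughout, $d\geq2$, and $H$ is a set of $n$ unit vectors with $\cone H=\R^d$.
An {\em $H$-polytope} is a non-empty set
\[ P(b)=\{x\in\R^d:\ip ux\leq b_u\text{ for all }u\in H\},\qquad b\in\R^H, \]
of any dimension, and $v(H)$ is the largest number of vertices of an $H$-polytope.
For an $H$-polytope $P$ and $x\in P$, put
\[ h_P(u)=\max_{y\in P}\ip uy,\qquad T_P(x)=\{u\in H:\ip ux=h_P(u)\}. \]
Then $P=P(h_P)$, and $\cone T_P(x)$ is the normal cone of $P$ at $x$.

An {\em $H$-complex} is a non-empty union $U$ of faces of an $H$-polytope $P_U$, its {\em carrier}, which we regard as given together with $U$.
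A hollow $H$-polytope $\bd P$ is an $H$-complex with carrier $P$.
For every $H$-complex,
\begin{equation}\label{face}
x\in U,\quad y\in P_U,\quad T_{P_U}(x)\subseteq T_{P_U}(y)\quad\implies\quad y\in U.
\end{equation}
Also, if $P\subseteq P_U$ is a polytope, then $U\cap P$ is a (possibly empty) union of faces of $P$.

Besides Helly's theorem and basic polytope theory \cite{Ziegler}, we use two classical results.
The graph of a $d$-polytope is $d$-connected (Balinski \cite{Balinski}), and a simple $d$-polytope with $n$ facets has at least $(d-1)(n-d)+2$ vertices (Barnette \cite{Barnette}).
By Lemma~\ref{perturb} below, some simple $d$-dimensional $H$-polytope has $n$ facets and $v(H)$ vertices.
Hence
\begin{equation}\label{lbt}
v(H)\geq n+(d-2)(n-d-1),\qquad\text{and}\quad v(H)=n\ \text{ if $d=2$ or $n=d+1$.}
\end{equation}

Section~\ref{results} contains the results and the examples behind the lower bounds.
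Three lemmas on polytopes follow in Section~\ref{preparation}, and the theorems are proved in Section~\ref{proofs}.

\section{Helly-type Theorems}\label{results}
Our starting point is the following theorem, which concerns $H=\{\pm e_1,\dots,\pm e_d\}$.

\begin{known}[Swanepoel \cite{Sw99}]
The Helly number of hollow axis-aligned boxes in $\R^d$ is $5$ if $d=2$, and $2^d$ if $d\geq3$.\qed
\end{known}

The same paper describes the extremal collections.
Two related results have appeared since.

\begin{known}[Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}]
The Helly number of $H$-complexes is bounded by a function of $n$ and $d$.\qed
\end{known}

\begin{known}[Swanepoel \cite{Sw02}]
For $n\geq5$, the Helly number of the boundaries of convex $n$-gons in the plane is $3n-3$.\qed
\end{known}

The bound in \cite{GPPTW} comes from a topological theorem proved by repeated use of Ramsey's theorem, and is very large.
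We find the exact value for every $H$.
We also extend the planar theorem to all dimensions, up to a factor depending only on $d$.
We begin with the lower bounds.
The first two examples are modelled on those in \cite{Sw99}.

\begin{example}\label{vertices}
{\em Collections $\bS$ of $H$-complexes that satisfy $\Pi(\bS,v(H)-1)$ but not $\Pi(\bS,v(H))$.}

Let $P$ be a simple $d$-dimensional $H$-polytope with $n$ facets and $v(H)$ vertices, and suppose that
\begin{align}
& P\subseteq P_U\text{ for all }U\in\bS,\label{c1}\\
& \text{each vertex $z$ of $P$ is missed by some $U_z\in\bS$},\label{c2}\\
& \text{no member of $\bS$ misses two vertices of $P$}.\label{c3}
\end{align}
This can be achieved with hollow $H$-polytopes: take $U_z=\bd P(b)$, where $b_u=h_P(u)+1$ for $u\in T_P(z)$ and $b_u=h_P(u)$ otherwise.

By \eqref{c3}, any $v(H)-1$ members share a vertex.
Call a vertex a {\em neighbour} of a facet if it lies outside the facet and is adjacent to one of its vertices.
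Writing $P_z$ for the carrier of $U_z$, we have
\begin{equation}\label{tight}
h_{P_z}(u)=h_P(u)\quad\text{if $z$ is a neighbour of the facet with normal $u$.}
\end{equation}
Indeed, let $z'$ be a vertex of that facet adjacent to $z$.
Since $z'\in U_z$ and $z\notin U_z$, \eqref{face} gives a vector in $T_{P_z}(z')\setminus T_{P_z}(z)$, and this vector lies in $T_P(z')\setminus T_P(z)=\{u\}$.
By \eqref{tight}, $\bigcap_zP_z=P$.
So $\bigcap_zU_z$ is a union of faces of $P$ that contains no vertex, and is therefore empty.\qed
\end{example}

\begin{example}\label{facets}
{\em Minimal collections of $n+1$ $H$-complexes.}

Let $K$ be a $d$-dimensional $H$-polytope with $n$ facets, and let $p\in\interior K$.
For $u\in H$, choose $p_u$ in the relative interior of the facet with normal $u$, and put $K_u=\{x\in K:\ip ux\leq c_u\}$.
Take $c_u<h_K(u)$ so close to $h_K(u)$ that $K_u$ contains $p$ and all $p_{u'}$ with $u'\neq u$.
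Then $\bd K$ and the $K_u$ form a minimal collection.

If $H$ is a {\em positive basis}, that is, no proper subset of $H$ positively spans $\R^d$, we can make all members hollow.
Take $c_u=\ip up$ instead.
The sets $\bd K_u$ have only $p$ in common, and $p\notin\bd K$.
For each $u$ there is a $w\neq0$ with $\ip{u'}w\leq0$ for all $u'\neq u$.
The ray from $p$ in direction $w$ meets $\bd K$ in a point that lies in $\bd K_{u'}$ for all $u'\neq u$.
So $\bd K$ and the $\bd K_u$ form a minimal collection.\qed
\end{example}

\begin{example}\label{free}
{\em Minimal collections of $3a_2\cdots a_d$ hollow polytopes in $\R^d$, each with at most $2+\sum_{k=2}^d(a_k-1)$ facets, for any integers $a_k\geq k+1$.}

We start with the sets $\{0,1\}$, $\{1,2\}$, $\{0,2\}$ in $\R^1$, and use induction.
Suppose that $m$ polytopes in $\R^{d-1}$, each with at most $r$ facets, have boundaries that form a minimal collection.
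Let $a\geq d+1$, and let $R=\{x:f_1(x)\geq0,\dots,f_a(x)\geq0\}$ be a $d$-polytope with $a$ facets $F_k=R\cap\{f_k=0\}$, where the $f_k$ are affine.
Place an affine copy $C_{k1},\dots,C_{km}$ of the given configuration in the relative interior of each $F_k$.
Within the hyperplane $f_k=0$, describe $C_{ki}$ by its facet inequalities $\ell\geq0$, $\ell\in L_{ki}$, where $L_{ki}$ consists of at most $r$ affine functions on $\R^d$.
Put
\[ P_{ki}=\{x:f_{k'}(x)\geq0\text{ for }k'\neq k,\quad f_k(x)+\varepsilon\ell(x)\geq0\text{ for }\ell\in L_{ki}\}. \]
For small $\varepsilon>0$ this is a $d$-polytope with at most $a-1+r$ facets.
Its boundary contains every $C_{k'i'}$ with $k'\neq k$, and meets $F_k$ exactly in the relative boundary of $C_{ki}$.
Hence any $am-1$ of the sets $\bd P_{ki}$ have a common point.

A point $x$ common to all $am$ of them would lie in $R$ but in no $F_k$.
For each $k$ it would then satisfy $f_k(x)=-\varepsilon\ell(x)$ for some $\ell\in L_{k1}$.
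This is impossible for small $\varepsilon$, since $\max_kf_k$ is bounded away from $0$ on $R$.\qed
\end{example}

For prescribed normals, Examples~\ref{vertices} and \ref{facets} give the exact values.

\begin{theorem}\label{hollow}
The Helly number of hollow $H$-polytopes is $v(H)$, unless $H$ is the set of facet normals of a simplex or of a parallelogram, in which case it is $v(H)+1$.
\end{theorem}

\begin{theorem}\label{complexes}
The Helly number of $H$-complexes is
\[ M:=\max\{v(H),n+1\}. \]
Moreover, let $\bS_1,\dots,\bS_M$ be non-empty collections of $H$-complexes such that $U_1\cap\dots\cap U_M\neq\emptyset$ for every choice of $U_j\in\bS_j$.
Then $\Pi(\bS_j)$ holds for some $j$.
\end{theorem}

\begin{theorem}\label{extremal}
Let $d\geq3$ and $n\geq d+3$.
If a collection $\bS$ of $H$-complexes does not arise as in Example~\ref{vertices}, then
\[ \Pi(\bS,v(H)-1)\implies\Pi(\bS). \]
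\end{theorem}

For boxes, $n=2d$ and $v(H)=2^d$.
So Theorem~\ref{hollow} gives both of Swanepoel's values, and Theorem~\ref{extremal} gives his description of the extremal collections for $d\geq3$.
In $\R^3$ the Helly number in Theorems~\ref{hollow} and \ref{complexes} is $2n-4$ for every $H$ with $n\geq5$.
For $d\geq3$ and $n\geq d+2$, the best bound depending only on $n$ and $d$ is the largest number of vertices of a $d$-polytope with $n$ facets, which by McMullen's theorem \cite{McMullen} is
\[ \binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}. \]

The second part of Theorem~\ref{complexes} is an analogue of Lov\'asz's colourful Helly theorem (see \cite{Barany}).
Its number of colours cannot be lowered, as one sees by taking all $\bS_j$ equal.
Optimal colourful theorems for some other non-convex classes, among them spheres, were obtained by Pohoata, Yang and Zhang \cite{PYZ}.

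Finally we drop the restriction on the normals.
Let $g(n,d)$ be the Helly number of the hollow polytopes in $\R^d$ with at most $n$ facets.

\begin{theorem}\label{arbitrary}
For $d\geq2$ and $n\geq d^2-d+2$,
\[ 3\Bigl(\frac{n-1}{d-1}\Bigr)^{d-1}\leq g(n,d)\leq3n^{d-1}+n^{d-2}+\dots+n+1. \]
For $d=3$ and $n\geq7$,
\[ 3\lfloor n^2/4\rfloor\leq g(n,3)\leq\tfrac34n^2+28n. \]
\end{theorem}

For fixed $d$, the worst case thus has order $n^{\lfloor d/2\rfloor}$ with prescribed normals, and $n^{d-1}$ without.
We have not determined the exact value of $g(n,3)$, nor the leading constant for $d\geq4$.

\section{Combinatorial Preparation}\label{preparation}
The idea of looking at the vertices of the intersection of the carriers is taken from \cite{Sw99}.
Choosing one set for each vertex and one for each normal gives the bound $v(H)+n$ at once, and the difficulty is to remove the term $n$.
For boxes, Swanepoel does this by studying minimal covers of $\{0,1\}^d$.
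We use instead a count in the graph of an arbitrary simple polytope.

If $y$ is a vertex of a facet $F$ of a simple polytope, then $y^F$ denotes the unique vertex outside $F$ that is adjacent to $y$.

\begin{lemma}\label{count}
Let $K$ be a simple $d$-polytope with vertex set $V$, and let $E$ be a set of facets of $K$.
For $y\in V$, let $\rho(y)$ be the set of facets that contain $y$ and do not belong to $E$.
Let $A\subseteq V$ satisfy $\#A\geq2$, and $\rho(y)\not\subseteq\rho(y')$ for all distinct $y,y'\in A$.
Then
\[ \#A+\#E\leq\#V. \]
Suppose that equality holds, that $d\geq3$ and $E\neq\emptyset$, and that $K$ is not a simplex.
Then $\#(V\setminus A)\geq2$, and for each $z\in V\setminus A$:
\begin{enumerate}
\item every vertex $y$ adjacent to $z$ belongs to $A$ and lies in exactly one $F\in E$, and $z=y^F$;
\item this facet $F$ is not the same for all $y$ adjacent to $z$.
\end{enumerate}
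\end{lemma}
\begin{proof}
Consider the pairs $(y,F)$ with $F\in E$ and $y$ a vertex of $F$.
There are at least $d\,\#E$ of them.
Assign $(y,F)$ to $y$ if $y\notin A$, and to $y^F$ if $y\in A$.
In the second case $y^F\notin A$, because $\rho(y)\subseteq\rho(y^F)$.
So every pair is assigned to a vertex outside $A$.

Let $z\in V\setminus A$ lie in $t$ members of $E$, so that $\#\rho(z)=d-t$.
It receives $t$ pairs of the form $(z,F)$, and one pair from each $y\in A$ with $z=y^F$ for some $F\in E$.
For such a $y$, the set $\rho(y)$ is obtained from $\rho(z)$ by removing at most one element.
These sets $\rho(y)$ are pairwise incomparable, and they are non-empty since $\#A\geq2$.
If one of them equals $\rho(z)$, it is the only one, and $d-t\geq1$.
Otherwise each omits a different element of $\rho(z)$.
In both cases there are at most $d-t$ of them.
Thus $z$ receives at most $d$ pairs, and $\#E\leq\#(V\setminus A)$.

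Now make the further assumptions.
Then each member of $E$ has exactly $d$ vertices, so is a simplex, and each $z\notin A$ receives exactly $d$ pairs.
Suppose that two members of $E$ meet.
As $K$ is simple, they share $d-1$ vertices, and each of these is adjacent only to the other $d$ vertices of the two facets.
Since $\#V>d+1$, deleting the two unshared vertices disconnects the graph, contrary to Balinski's theorem.
So the members of $E$ are pairwise disjoint.

If some $z\notin A$ lay in a member $F$ of $E$, it would receive $d-1\geq2$ pairs from adjacent vertices lying in other members of $E$.
But only one vertex adjacent to $z$ is outside $F$.
Hence $z$ lies in no member of $E$, and receives a pair from each of its $d$ adjacent vertices.
This proves (1).
If these $d$ vertices lay in the same $F\in E$, they would form with $z$ a complete graph on $d+1$ vertices, and $K$ would be a simplex.
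This proves (2), and also $\#(V\setminus A)=\#E\geq2$.
\end{proof}

\begin{lemma}\label{three}
In a simple $d$-polytope with $d\geq3$ and $n\geq d+3$ facets, every facet $F$ has at least three neighbours.
\end{lemma}
\begin{proof}
The vertices outside $F$ induce a connected graph, since from each of them a monotone edge path leads to the face farthest from the hyperplane of $F$.
List them so that each one after the first is adjacent to an earlier one.
The first lies in $d$ facets, each later one lies in at most one new facet, and all $n-1$ facets other than $F$ occur.
So there are at least $n-d\geq3$ vertices outside $F$.
Either all of them are neighbours of $F$, or the neighbours of $F$ separate the graph, and then there are at least $d$ neighbours by Balinski's theorem.
\end{proof}

An intersection of carriers need not be simple, or even full-dimensional.
The next lemma replaces it by a simple polytope, in a way that preserves the incomparability needed in Lemma~\ref{count}.

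\begin{lemma}\label{perturb}
Let $P\subseteq Q$ be $H$-polytopes, and let $E=\{u\in H:h_P(u)<h_Q(u)\}$, so that $T_Q(x)=T_P(x)\setminus E$ for $x\in P$.
There are a simple $d$-dimensional $H$-polytope $K$ with $n$ facets, and a map $\pi$ from the vertices of $K$ onto the vertices of $P$, with the following properties.
\begin{enumerate}
\item $T_K(y)\subseteq T_P(\pi y)$ for each vertex $y$ of $K$, with equality if $y$ is the only preimage of $\pi y$.
\item Each vertex $x$ of $P$ has a preimage $\hat x$ such that, for every vertex $z$ of $K$,
\[ T_K(\hat x)\setminus E\subseteq T_K(z)\implies T_Q(x)\subseteq T_Q(\pi z). \]
\end{enumerate}
\end{lemma}
\begin{proof}
We first note a stability property.
If $b'$ is close enough to $b$, then the inequalities that are tight at a vertex of $P(b')$ are all tight at some vertex of $P(b)$.
Indeed, let $b^k\to b$, and suppose that a fixed set $T\subseteq H$ indexes the tight inequalities at a vertex $y_k$ of $P(b^k)$ for every $k$.
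As $T$ spans $\R^d$, the $y_k$ converge to a vertex of $P(b)$ at which these inequalities are tight.
There are only finitely many sets $T$, so the property follows.

For small $t>0$, let $b=(1-t)h_P+th_Q$ and $L=P(b)$.
Since $L\supseteq(1-t)P+tQ$, we have $h_L=b$ on $H$.
Hence $P\subseteq L$, and $T_L(x)=T_Q(x)$ for all $x\in P$.
Next add a small $\delta>0$ to every $b_u$.
If $p\in L$ and $\ip up=b_u$, then $p+\delta u$ satisfies the new inequality for $u$ with equality, and all the others strictly.
So the new polytope is $d$-dimensional and has $n$ facets.
A further small generic change of the right-hand sides keeps these properties, and ensures that no $d+1$ of the bounding hyperplanes meet.
Let $K$ be the resulting simple polytope.

By stability, the changes can be chosen so that for each vertex $y$ of $K$ there are vertices $y'$ of $L$ and $\pi y$ of $P$ with
\[ T_K(y)\subseteq T_L(y')\subseteq T_P(\pi y). \]
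The normal cones $\cone T_K(y)$ cover $\R^d$.
The normal cones at the vertices of $P$ are $d$-dimensional, and an interior point of one lies in no other.
Therefore, for each vertex $x$ of $P$,
\begin{equation}\label{cones}
\cone T_P(x)=\bigcup_{\pi y=x}\cone T_K(y).
\end{equation}
In particular, $\pi$ is onto.
If $y$ is the only preimage of $x$, then each $u\in T_P(x)$ lies in the normal cone of $K$ at $y$, which means that $u\in T_K(y)$.
This proves (1).

For (2), let $w=\sum_{u\in T_Q(x)}u$.
By \eqref{cones}, $x$ has a preimage $\hat x$ such that $w=\sum_{u\in\tau}\lambda_uu$, with $\tau\subseteq T_K(\hat x)$ and all $\lambda_u>0$.
Some point of $L$ is tight for all of $\tau$, so $h_L(w)=\sum_{u\in\tau}\lambda_uh_L(u)$.
Since $T_L(x)=T_Q(x)$, the point $x$ maximizes $\ip w\cdot$ on $L$.
It follows that $\tau\subseteq T_L(x)=T_Q(x)$, and so $\tau\cap E=\emptyset$.
If now $T_K(\hat x)\setminus E\subseteq T_K(z)$, then $\tau\subseteq T_P(\pi z)$, and
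\[ \ip w{\pi z}=\sum_{u\in\tau}\lambda_uh_P(u)=\ip wx=\sum_{u\in T_Q(x)}h_Q(u). \]
As $\pi z\in Q$, this forces $T_Q(x)\subseteq T_Q(\pi z)$.
\end{proof}

\section{Proofs of Theorems~\ref{hollow}--\ref{arbitrary}}\label{proofs}
Order $\R^d$ lexicographically by $\prec$.
Every non-empty compact set has a least point, and the least point of a polytope is a vertex.
Working with least points is a standard device in Helly-type arguments (compare \cite{Wegner}), and it lets us treat the ordinary and the colourful theorem together.
Theorems~\ref{hollow}--\ref{extremal} all rest on the following lemma.

\begin{lemma}\label{main}
Let $U_1,\dots,U_m$, $m\geq2$, be $H$-complexes with carriers $P_1,\dots,P_m$.
Suppose that for each $j$ the set $\bigcap_{l\neq j}U_l$ is non-empty, and that its least point $x_j$ is not in $U_j$.
Then $m\leq M$.
If $m=M$, then $\bigcap_jU_j=\emptyset$, and one of the following holds.
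\begin{enumerate}
\item $m=v(H)$, and $\{U_1,\dots,U_m\}$ arises as in Example~\ref{vertices}.
\item $m=n+1$, and there are an index $i$ with $x_i\in\bigcap_jP_j$ and an enumeration $H=\{u_j:j\neq i\}$ such that $\ip{u_j}{x_j}>h_{P_j}(u_j)$ for all $j\neq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I=\bigcap_jU_j$ and $P=\bigcap_jP_j$.
The $x_j$ are distinct, and each precedes every point of $I$.
Call $j$ {\em inner} if $x_j\in P_j$, and {\em outer} otherwise.
For each outer $j$, choose $u_j\in H$ with $\ip{u_j}{x_j}>h_{P_j}(u_j)$.
Since $x_j\in P_l$ for $l\neq j$,
\begin{equation}\label{owner}
h_{P_l}(u_j)>h_{P_j}(u_j)\quad\text{for all }l\neq j.
\end{equation}
In particular the $u_j$ are distinct.
If all indices are outer, then $m\leq n<M$.
So assume that there is an inner index.

If $j$ is inner, then $x_j\in P$.
The smallest face of $P$ containing $x_j$ lies in $U_l$ for all $l\neq j$, so $x_j$ is the least point of this face.
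Thus $x_j$ is a vertex of $P$.

Let $Q$ be the smallest $H$-polytope containing $P$ and all the $x_j$, and let $E$ be as in Lemma~\ref{perturb}.
Every $u_j$ lies in $E$.
We claim that for $x,x'\in P$ and any $l$,
\begin{equation}\label{move}
x\in U_l,\quad T_{P_l}(x)\cap E=\emptyset,\quad T_Q(x)\subseteq T_Q(x')\quad\implies\quad x'\in U_l.
\end{equation}
Indeed, each $u\in T_{P_l}(x)$ lies in $T_P(x)\setminus E=T_Q(x)\subseteq T_Q(x')$.
Hence $\ip u{x'}=h_Q(u)=\ip ux=h_{P_l}(u)$, and \eqref{face} applies.
If $l$ is inner, then $Q\subseteq P_l$, so the condition $T_{P_l}(x)\cap E=\emptyset$ holds for all $x\in P$.
Since $x_j\in U_l$ and $x_l\notin U_l$, we obtain
\begin{equation}\label{antichain}
T_Q(x_j)\not\subseteq T_Q(x_l)\quad\text{for distinct inner }j,l.
\end{equation}

Suppose first that there is exactly one inner index $i$.
Then $m\leq n+1\leq M$.
If $m=M$, alternative (2) holds and $E=H$.
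Then $T_Q(x)=\emptyset$ for all $x\in P$, and by \eqref{move} any point of $I$ would force $x_i\in U_i$.
So $I=\emptyset$.

Suppose from now on that there are at least two inner indices.
Take $K$ and $\pi$ from Lemma~\ref{perturb}, let $V$ be the vertex set of $K$, and identify each facet of $K$ with its normal.
In the notation of Lemma~\ref{count}, $\rho(y)=T_K(y)\setminus E$.
By \eqref{antichain} and Lemma~\ref{perturb}(2), the set $A=\{\hat x_j:j\text{ inner}\}$ satisfies the hypothesis of Lemma~\ref{count}.
Hence
\[ m\leq\#A+\#E\leq\#V\leq v(H)\leq M. \]

Now let $m=M$, so that equality holds throughout.
Then $E=\{u_j:j\text{ outer}\}$.
Also $v(H)>n$, so by \eqref{lbt} we have $d\geq3$, and $K$ is not a simplex.

We show that $E=\emptyset$.
Otherwise the second part of Lemma~\ref{count} applies.
Let $z\in V\setminus A$.
Each of the $d$ vertices adjacent to $z$ is some $\hat x_j$ with $\rho(\hat x_j)\subseteq T_K(z)$, so Lemma~\ref{perturb}(2) gives
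\begin{equation}\label{up}
T_Q(x_j)\subseteq T_Q(\pi z)\quad\text{whenever $\hat x_j$ is adjacent to $z$.}
\end{equation}
By \eqref{antichain}, $\pi z\neq x_l$ for every inner $l$.
This holds for all $z\notin A$, so $\hat x_l$ is the only preimage of $x_l$, and Lemma~\ref{perturb}(1) gives
\begin{equation}\label{simple}
T_P(x_l)=T_K(\hat x_l)\quad\text{for every inner }l.
\end{equation}

Next we check that $\pi z\in U_l$ for every $l$.
If $l$ is inner, choose $\hat x_j$ adjacent to $z$ with $j\neq l$, and apply \eqref{move} and \eqref{up}.
If $l$ is outer, Lemma~\ref{count}(2) gives an $\hat x_j$ adjacent to $z$ with $u_l\notin T_K(\hat x_j)$.
The set $T_{P_l}(x_j)\subseteq T_P(x_j)$ does not contain $u_l$, by \eqref{simple}, and it contains no other element of $E$, by \eqref{owner}.
So \eqref{move} and \eqref{up} apply again.
Thus $\pi z\in I$, and $x_j\prec\pi z$ for all $j$.

Let $\hat x_j$ be adjacent to $z$.
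By Lemma~\ref{count}(1), the basis $T_K(\hat x_j)$ of $\R^d$ consists of $\rho(\hat x_j)$ and a single $s\in E$.
Both $z-\hat x_j$ and $\pi z-x_j$ are non-zero, are orthogonal to $\rho(\hat x_j)$, and have non-positive inner product with $s$.
They are therefore positive multiples of each other, and $\hat x_j\prec z$.
So $z$ is greater than all adjacent vertices, which makes it the greatest point of $K$.
But $z$ was an arbitrary element of $V\setminus A$, and $\#(V\setminus A)\geq2$.
This contradiction shows that $E=\emptyset$.

All indices are now inner, so $x_1,\dots,x_m$ are $v(H)$ distinct vertices of $P$.
Hence they are all its vertices, and $\pi$ is a bijection.
By Lemma~\ref{perturb}(1), $T_P(\pi y)=T_K(y)$ for all $y\in V$, so $P$ is a simple $d$-polytope with $n$ facets.
Conditions \eqref{c1}--\eqref{c3} hold, which gives alternative (1), and $I=\emptyset$ by Example~\ref{vertices}.
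\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexes}]
A minimal collection satisfies the hypothesis of Lemma~\ref{main}, so it has at most $M$ members.
Examples~\ref{vertices} and \ref{facets} show that $M$ is attained.

For the second statement, suppose that no $\bS_j$ has a common point.
By compactness we may take all $\bS_j$ to be finite.
Choose $U_j\in\bS_j$ so that the least point $x$ of $\bigcap_jU_j$ is as large as possible.
These $M$ sets have a common point, so the hypothesis of Lemma~\ref{main} fails for them.
Hence for some $j$ the least point of $\bigcap_{l\neq j}U_l$ lies in $U_j$, and so equals $x$.
Replace $U_j$ by a member of $\bS_j$ that misses $x$.
The new intersection is non-empty and has a larger least point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hollow}]
By Example~\ref{vertices} and Theorem~\ref{complexes}, the Helly number lies between $v(H)$ and $M$.
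If $d\geq3$ and $n\geq d+2$, these numbers are equal by \eqref{lbt}.
The normals of a simplex or a parallelogram form a positive basis with $M=n+1=v(H)+1$, and Example~\ref{facets} attains this value.

The only positive bases of the plane are the normals of triangles and of parallelograms \cite{Davis}.
It therefore remains to show that if $d=2$ and there is a minimal collection $\bd P_1,\dots,\bd P_{n+1}$ of hollow $H$-polytopes, then $H$ is a positive basis.
Since $v(H)=n$, alternative (2) of Lemma~\ref{main} holds.
For $j\neq i$ we have $x_i\in\bd P_j$, so $T_{P_j}(x_i)\neq\emptyset$.
By \eqref{owner}, this set contains no $u_l$ with $l\neq j$.
Thus $\ip{u_j}{x_i}=h_{P_j}(u_j)$.
For each $l\neq i$ it follows that
\[ \ip{u_j}{x_l-x_i}\leq0\quad\text{for all }j\neq i,l. \]
As $x_l\neq x_i$, the set $H\setminus\{u_l\}$ does not positively span the plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
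Assume that $\Pi(\bS,v(H)-1)$ holds and $\Pi(\bS)$ does not.
By \eqref{lbt}, $M=v(H)\geq n+2$.
So $\bS$ has a minimal subcollection with exactly $v(H)$ members, and by Lemma~\ref{main} this is a collection $\{U_z\}$ as in Example~\ref{vertices}, for some polytope $P$.
We must verify \eqref{c1} and \eqref{c3} for an arbitrary $U\in\bS$.

For distinct vertices $x,x'$ of $P$, let $J(x,x')=\bigcap_{z\neq x,x'}U_z$.
By Lemma~\ref{three} and \eqref{tight}, the carriers of these $v(H)-2$ sets already intersect in $P$.
So $J(x,x')$ is a union of faces of $P$ with no vertices other than $x$ and $x'$.
In particular it lies in the segment $[x,x']$.
By $\Pi(\bS,v(H)-1)$, the set $U$ meets every $J(x,x')$.

If $P\not\subseteq P_U$, then $h_{P_U}(u)<h_P(u)$ for some $u\in H$.
Then $U$ is disjoint from the facet of $P$ with normal $u$, and hence from $J(x,x')$ for any two vertices $x,x'$ of that facet.
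This contradiction proves \eqref{c1}.
Consequently $U\cap J(x,x')$ is a non-empty union of faces of $P$, so it contains $x$ or $x'$.
This proves \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
The lower bounds come from Example~\ref{free}.
For the first, take every $a_k$ equal to $\lceil(n-1)/(d-1)\rceil$, which is at least $d+1$.
For the second, take $a_2=\lfloor n/2\rfloor$ and $a_3=\lceil n/2\rceil$.

For the upper bounds, let $\bd P_1,\dots,\bd P_m$ be a minimal collection, where each $P_j$ has at most $n$ facets.
For each $j$ choose a {\em witness} $x_j\in\bigcap_{l\neq j}\bd P_l$.
Then $x_j\notin\bd P_j$, and the witnesses are distinct.
We make two observations.

(a) {\em A line contains at most three witnesses.}
Suppose that $x_1,x_2,x_3,x_4$ lie on a line in this order.
Then $x_1,x_3,x_4\in\bd P_2$.
A hyperplane supporting $P_2$ at $x_3$ must contain $[x_1,x_4]$, so $x_2\in\bd P_2$, a contradiction.

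(b) {\em A $k$-flat $L$ that lies in a facet hyperplane of every $P_j$ contains at most $k+1$ witnesses.}
The sets $L\cap\bd P_j=L\cap P_j$ are convex and have no common point.
By Helly's theorem, some $k+1$ or fewer of them have no common point.
If $x_j\in L$, then $j$ must be one of their indices.

Put $N_1=3$ and $N_k=nN_{k-1}+1$.
We show by induction that every $k$-flat $L$ contains at most $N_k$ witnesses.
By (a) and (b), we may assume that $k\geq2$ and that no facet hyperplane of some $P_j$ contains $L$.
Then the witnesses in $L$ other than $x_j$ lie in at most $n$ flats of dimension $k-1$, and the claim follows.
Taking $L=\R^d$ gives $m\leq N_d$, which is the first upper bound.

Now let $d=3$.
By (a), at most $3(3n-6)$ witnesses lie on edges of $P_1$.
For a facet $F$ of $P_1$, let $w(F)$ be the number of witnesses in its relative interior.
Then
\[ m\leq1+3(3n-6)+\sum_Fw(F). \]
Choose $F^*$ with $w(F^*)$ largest.
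If $w(F^*)\leq3$, then $m\leq12n$.
Otherwise, by (b), the plane of $F^*$ is not a facet plane of some $P_l$.
Let $s$ be the number of facet planes common to $P_1$ and $P_l$, and call a facet of $P_1$ {\em open} if its plane is not one of these.

Consider a witness other than $x_l$ in the relative interior of an open facet.
It lies on a facet plane of $P_l$, and this cannot be a facet plane of $P_1$.
There are at most $n-s$ such planes, and each meets the plane of $F^*$ in at most a line.
So (a) gives
\[ w(F^*)\leq3(n-s)+1. \]
Moreover, such a witness lies in $P_1\cap P_l$ and on two distinct planes supporting this polytope, hence in a face of dimension at most one.
The polytope $P_1\cap P_l$ is defined by at most $2n$ inequalities, so it has at most $6n$ edges.
By (a) again, the sum of $w(F)$ over the open facets is at most $18n+1$.
Altogether,
\[ m\leq1+3(3n-6)+(18n+1)+s\bigl(3(n-s)+1\bigr)\leq\tfrac34n^2+28n.\qedhere \]
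\end{proof}

\end{document}
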